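\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A short proof of the linearized stability theorem for invariant and quasi-invariant parabolic differential equations in Banach manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cui's linearized stability theorem for parabolic differential equations which are quasi-invariant under several Lie group actions. One contraction produces the solutions that decay to a given stationary point. Brouwer's theorem then shows that every nearby initial value is a group translate of the initial value of such a solution. No a priori estimate or continuation argument is needed. The two uniqueness assertions of the theorem, as originally printed, each require a proviso. We state these provisos and show by examples that neither can be omitted.
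\end{abstract}

\section{Introduction}

A stationary point $x^*$ of an equation $x'=F(x)$ in $\R^n$ is asymptotically stable as soon as the spectrum of $F'(x^*)$ lies in the open left half-plane. The same principle governs fully nonlinear parabolic equations in Banach spaces; see Chapter 9 of \cite{Lun}. It is of no direct use when continuous symmetries move $x^*$ through a manifold of stationary points, for then $0$ is an eigenvalue. This happens in the Hele-Shaw problem and in models of tumor growth, where every translate of a stationary ball is again stationary.

Extending his work \cite{Cui1}, Cui \cite[Theorem 3.4]{Cui2} obtained a stability theorem for this situation; a later version is in \cite{Cui3}. It says roughly the following. Suppose that $0$ is a semisimple eigenvalue whose eigenvectors all come from the $n$ symmetry parameters, and that the remaining spectrum is strictly stable. Then the nearby initial values whose solutions tend to $x^*$ form a manifold $\cM_s$ of codimension $n$. Moreover, up to a rescaling of time, every solution starting near the orbit of $x^*$ is a group translate of one starting on $\cM_s$.

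The proof in \cite{Cui2} puts the equation into a normal form and derives an a priori decay estimate for the stable component of an arbitrary local solution. It then continues this solution globally and shows that its center component converges. A separate implicit function argument, taken from \cite{Cui1}, yields $\cM_s$. The simplest convergence proof known to us is that of Pr\"uss, Simonett and Zacher \cite{PSZ1,PSZ2}. It has the same steps, needs no symmetry, and does not give $\cM_s$; see \cite{AAG,MW} for extensions. Pr\"uss, Simonett and Wilke \cite{PSW} construct the stable leaves of quasilinear equations by the Lyapunov--Perron method, and then invoke \cite{PSZ1} to show that the leaves fill a neighborhood.

The purpose of this paper is to show that, in the presence of symmetry, the convergence argument can be left out altogether. We construct a single stable leaf $S$, the one through $x^*$. The orbit of $x^*$ crosses $S$ transversally, so by Brouwer's theorem every nearby orbit meets $S$. Hence every nearby initial value is a translate of a point of $S$, and its solution is already known. Global existence, convergence and the description of $\cM_s$ all follow from this.

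The model for this argument is the classical proof of asymptotic phase for a periodic orbit, in which the symmetry is time translation \cite[Chapter 13]{CL}. A topological intersection argument was used by Bettiol, Piccione and Siciliano \cite{BPS} to obtain slices for non-differentiable group actions. The three lemmas that precede our use of Brouwer's theorem are standard; we prove them so that no work is left to the references.

Two points in the statement of \cite[Theorem 3.4]{Cui2} need care. First, solutions need not be unique in the class named there, so a uniqueness class has to be fixed. Second, for two or more groups, the group element attached to an initial value is unique only if the orbit map of $x^*$ is injective. Both provisos are implied by the conclusions asserted in \cite{Cui2}, so our theorem covers every equation for which those conclusions are true. We treat only the abstract theorem, and do not revisit the verification of its hypotheses for free boundary problems.

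The paper is arranged as follows. Section 2 contains the theorem and its proof. Section 3, which the proof does not use, gives the examples showing that the two provisos are needed.

\section{Parabolic differential equations in Banach manifolds}

\subsection{Basic concepts}

We use the setting of \cite{Cui2}. Let $X_0$ be a Banach space densely embedded in a Banach space $X$, with norms $\|\cdot\|_0$ and $\|\cdot\|$. Let $\M_0\subseteq\M$ be Hausdorff topological Banach manifolds built on $X_0$ and $X$, with $\M_0$ \emph{$C^1$-embedded} in $\M$. This means that each point of $\M_0$ has a \emph{regular chart}, that is, a chart $(\cU,\varphi)$ of $\M$ which restricts to a chart $(\cU_0,\varphi)$ of $\M_0$. The transitions between regular charts are required to be differentiable in $X$ at points of $X_0$, with derivatives depending continuously on these points. Thus $\M$ has a tangent space at each point of $\M_0$.

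Neighborhoods and limits always refer to $\M_0$. A submanifold of the topological manifold $\M_0$ is a subset that is locally flattened by homeomorphisms.

Let $\mathscr F$ be a vector field in $\M$ with domain $\M_0$. We consider the problem
\begin{equation}\label{ivp}
\eta'=\mathscr F(\eta),\qquad \eta(0)=\eta_0 .
\end{equation}
A \emph{solution} is a continuous curve $\eta:[0,T)\to\M_0$ which, for $t>0$, is $C^1$ with values in $X$ in regular charts and satisfies the equation. For $T=\infty$ this is the class denoted by $C([0,\infty),\M_0)\cap C^1((0,\infty),\M_0)$ in \cite{Cui2}.

Fix $0<\alpha<1$. For a Banach space $Y$, let $\E(Y)$ be the Banach space of continuous functions $f:[0,\infty)\to Y$ for which
\begin{equation}\label{norm}
\|f\|_\E=\sup_{t\geqslant0}\|f(t)\|_Y+\sup_{0<s<t}\frac{\|f(t)-f(s)\|_Y}{(1-s/t)^\alpha}<\infty .
\end{equation}
This is a half-line version of the space $C^\alpha_\alpha$ of \cite{Lun}. Three properties follow at once from the definition.
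\begin{itemize}
\item[(E1)] $\|Tf\|_\E\leqslant\|T\|_\E\|f\|_\E$ for scalar- or operator-valued $T$. Also $\|\Psi\circ f\|_\E\leqslant L\|f\|_\E$ if $\Psi$ is $L$-Lipschitz and $\Psi(0)=0$.
\item[(E2)] $\|f(\cdot+s)\|_\E\leqslant\|f\|_\E$ for $s\geqslant0$.
\item[(E3)] $\|f\|_\E\leqslant C\sup_{t>0}(\|f(t)\|_Y+t\|f'(t)\|_Y)$ if $f$ is $C^1$ for $t>0$, because $\min\{2,\log(t/s)\}\leqslant C(1-s/t)^\alpha$.
\end{itemize}

\subsection{Invariant and quasi-invariant equations}

Let $\eta^*\in\M_0$ satisfy $\mathscr F(\eta^*)=0$, and let $p_i$ be an action of a Lie group $G_i$ on $\M$, for $i=1,\dots,N$. Put $G=G_1\times\dots\times G_N$, with unit $e$ and dimension $n$, and
\[
g_a(\eta)=p_1(a_1,p_2(a_2,\dots,p_N(a_N,\eta)\dots)),\qquad a=(a_1,\dots,a_N)\in G .
\]
The following hypotheses are contained in $(L1)$--$(L8)$ and Definition 3.3 of \cite{Cui2}.
\begin{itemize}
\item[(H1)] Each $p_i$ is free and restricts to a continuous action on $\M_0$.
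\item[(H2)] The partial derivatives $\partial_ap_i$ and $\partial_\eta p_i$, taken in $\M$, exist on $G_i\times\M_0$. They are jointly continuous in $(a,\eta)$ and the tangent vector.
\item[(H3)] For $i\ne j$ there are maps $f_{ij}$ with $p_j(b,p_i(a,\eta))=p_i(f_{ij}(a,b),p_j(b,\eta))$.
\item[(H4)] The map $a\mapsto g_a(\eta^*)$ has rank $n$ at $e$.
\item[(H5)] $\mathscr F(p_i(a,\eta))=\theta_i(a)\,\partial_\eta p_i(a,\eta)\mathscr F(\eta)$, where $\theta_i(a)>0$.
\end{itemize}
By (H3), any product of maps $p_i(a,\cdot)$ can be sorted into the order $1,\dots,N$. Hence $\cG=\{g_a:a\in G\}$ is a group of homeomorphisms of $\M_0$. By (H2), (H5) and the chain rule, each $g\in\cG$ has a number $\theta>0$ such that
\begin{equation}\label{sym}
\eta(t)\longmapsto g(\eta(\theta t))
\end{equation}
takes solutions to solutions. In particular, $g$ preserves stationary points.

Next, suppose that there is a regular chart with $\varphi(\eta^*)=0$ in which $\mathscr F$ is represented by a map $F:O=\varphi(\cU_0)\to X$ with the following properties.
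\begin{itemize}
\item[(G1)] $A=F'(0)$ is sectorial in $X$ with domain $X_0$, and its graph norm is equivalent to $\|\cdot\|_0$.
\item[(G2)] $F$ is $C^1$ and $F'$ is locally Lipschitz.
\item[(G3)] $K=\operatorname{Ker}A$ has dimension $n$, $R=\operatorname{Range}A$ is closed, and $X=K\oplus R$.
\item[(G4)] $\omega_-=-\sup\{\operatorname{Re}\lambda:\lambda\in\sigma(A)\setminus\{0\}\}>0$.
\end{itemize}

To speak of \emph{the} solution of \eqref{ivp}, we work in any class of solutions with the following property, shrinking $\cU_0$ if necessary.
\begin{itemize}
\item[(U)] The class is preserved by \eqref{sym} and contains the solutions that lie in $\E(X_0)$ in the chart $\varphi$. Two of its members with the same initial value coincide as long as one of them stays in $\cU_0$.
\end{itemize}
One may take all solutions whenever they are unique, as \cite[Theorem 3.4(2)]{Cui2} asserts. This is so if the operators $F'(x)$ have continuous maximal regularity \cite[Theorem 2.7]{Ang}, the usual situation in little H\"older spaces. One may also take the solutions that are locally of weighted H\"older class, provided the actions preserve this class. Uniqueness is then \cite[Theorem 8.1.1]{Lun}. The proof in \cite{Cui2} rests on that theorem and uses the invariance of the class tacitly. Example~\ref{ex2} shows that some convention such as (U) is indispensable.

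\begin{theorem}\label{main}
In the setting above the following assertions hold.
\begin{enumerate}
\item[\rm(1)] $\cM_c=\{g_a(\eta^*):a\in G\}$ is an $n$-dimensional submanifold of $\M_0$.
\item[\rm(2)] $\cM_c$ has a neighborhood $\cO$ such that, for each $\eta_0\in\cO$, problem \eqref{ivp} has a unique solution on $[0,\infty)$.
\item[\rm(3)] The set $\cM_s$ of those $\eta_0\in\cO$ whose solution tends to $\eta^*$ is a submanifold of $\M_0$ of codimension $n$ through $\eta^*$.
\item[\rm(4)] Each $\eta_0\in\cO$ can be written as $g_a(\xi_0)$ with $a\in G$ and $\xi_0\in\cM_s$, and then
\[
\lim_{t\to\infty}\eta(t)=g_a(\eta^*).
\]
The pair $(a,\xi_0)$ is unique for every $\eta_0\in\cO$ if and only if $a\mapsto g_a(\eta^*)$ is injective.
\end{enumerate}
\end{theorem}

The characterization in (3) concerns initial values in $\cO$, as in the proof in \cite{Cui2} and the statement in \cite{Cui3}. The injectivity in (4) is automatic for $N=1$, by (H1). It also holds for translations and dilations acting on a ball, and so in all the applications made in \cite{Cui2}.

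We need four lemmas. From now on we identify $\cU_0$ with $O$, so that $\eta^*=0$. Let $P$ be the projection onto $K$ along $R$, and put $Q=I-P$ and $R_0=QX_0$. Since $\dim K<\infty$, $P$ is bounded from $X$ to $X_0$. We have $AP=0$ and $PA=0$, and $A:R_0\to R$ is an isomorphism. Hence the part of $A$ in $R$ is densely defined and sectorial, with spectrum in $\sigma(A)\setminus\{0\}$.

The first lemma describes the orbit; it is also a step in \cite{Cui2} and \cite{PSZ1}.

\begin{lemma}\label{orbit}
On a ball about $0$ in $K$ there are a $C^1$ map $h$ into $R_0$ and a continuous map $u\mapsto a(u)$ into $G$ such that $h(0)=0$, $h'(0)=0$, $a(0)=e$ and
\[
g_{a(u)}(0)=u+h(u).
\]
Every stationary point near $0$ is of this form.
\end{lemma}

\begin{proof}
By the implicit function theorem, the zeros of $QF$ near $0$ form the graph of a $C^1$ map $h$, and $h'(0)=0$ because $A$ vanishes on $K$. Near $e$, the map $c(a)=g_a(0)$ is continuous into $X_0$ by (H1). It is $C^1$ into $X$, since its partial derivatives are continuous by (H2). Its values are stationary, so $c=Pc+h(Pc)$, and therefore $c'(e)=Pc'(e)$. By (H4), $Pc$ is a local diffeomorphism into $K$. Let $a(u)$ be its inverse.
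\end{proof}

The second lemma is the usual H\"older estimate for analytic semigroups, with the usual proof; cf.\ \cite[Section 4.3]{Lun}.

\begin{lemma}\label{linear}
Let $B$ be a densely defined sectorial operator in a Banach space $Y$ with $\sup\operatorname{Re}\sigma(B)<0$. For $v\in D(B)$ and $f\in\E(Y)$, the function $z(t)=e^{tB}v+\int_0^te^{(t-s)B}f(s)\,ds$ satisfies $z'=Bz+f$ and
\[
\|Bz\|_\E\leqslant C(\|Bv\|+\|f\|_\E).
\]
\end{lemma}

\begin{proof}
We have $\|B^ke^{tB}\|\leqslant Mt^{-k}$ for all $t>0$ and $k=0,1,2$ \cite[Proposition 2.3.1]{Lun}. The term $e^{tB}Bv$ is covered by (E3), so assume $v=0$ and $\|f\|_\E=1$. Then
\[
Bz(t)=\int_0^tBe^{(t-s)B}\big(f(s)-f(t)\big)\,ds+(e^{tB}-I)f(t).
\]
After the substitution $s=\sigma t$, the integrand is bounded by
\[
M\|f(\sigma t)-f(t)\|/(1-\sigma)\leqslant M(1-\sigma)^{\alpha-1}.
\]
So $Bz$ is bounded. Also $Bz(t)\to0$ as $t\to0$, by dominated convergence and the strong continuity of $e^{tB}$.

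It remains to estimate $Bz(t)-Bz(\tau)$ for $0<\tau<t$. As $Bz$ is bounded, we may assume $\delta=t-\tau\leqslant\tau$. The difference equals
\begin{gather*}
\int_0^\tau B\big(e^{(t-s)B}-e^{(\tau-s)B}\big)\big(f(s)-f(\tau)\big)\,ds
+\int_\tau^tBe^{(t-s)B}\big(f(s)-f(t)\big)\,ds\\
+(e^{\delta B}-I)\big(f(t)-f(\tau)\big)+(e^{tB}-e^{\tau B})f(\tau).
\end{gather*}
These four terms are bounded respectively by
\[
\int_0^\infty\frac{M\delta}{r(r+\delta)}\Big(\frac r\tau\Big)^\alpha dr,\qquad
\frac M\alpha\Big(\frac\delta t\Big)^\alpha,\qquad
(M+1)\Big(\frac\delta t\Big)^\alpha,\qquad
M\frac\delta\tau ,
\]
and each of these is at most $C(\delta/t)^\alpha$. This proves the estimate. Finally, $z(t)=v+B\int_0^tz+\int_0^tf$ and $Bz$ is continuous, so $z'=Bz+f$.
\end{proof}

The third lemma is the Lyapunov--Perron construction of the leaf through $0$; cf.\ \cite{PSW}. Fix $0<\omega<\omega_-$.

\begin{lemma}\label{leaf}
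There are an open ball $D$ about $0$ in $R_0$ and a Lipschitz map $q:D\to K$ with $q(0)=0$ such that each point of
\[
S=\{v+q(v):v\in D\}
\]
is the initial value of a solution $x:[0,\infty)\to O$ with $e^{\omega t}x\in\E(X_0)$.
\end{lemma}

\begin{proof}
Put $\Phi=F-A$. In terms of $z=e^{\omega t}x$, the equation reads
\begin{equation}\label{z}
z'=(A+\omega)z+f_z,\qquad f_z(t)=e^{\omega t}\Phi(e^{-\omega t}z(t)).
\end{equation}
Let $z,w$ lie in the closed ball of small radius $\rho$ in $\E(X_0)$. Then
\[
f_z-f_w=\Big(\int_0^1\Phi'\big(e^{-\omega t}(w+s(z-w))\big)\,ds\Big)(z-w).
\]
Near $0$ the map $\Phi'$ is Lipschitz, and $\Phi'(0)=0$. So (E1) and (E3) give $\|f_z-f_w\|_\E\leqslant C\rho\|z-w\|_\E$.

Let $B$ be the part of $A+\omega$ in $R$. For $v\in R_0$ define
\[
(\Lambda_vz)(t)=e^{tB}v+\int_0^te^{(t-s)B}Qf_z(s)\,ds-\int_0^\infty e^{-\omega s}Pf_z(t+s)\,ds .
\]
The operator $B:R_0\to R$ is an isomorphism, so Lemma~\ref{linear} and (E2) give, in $\E(X_0)$,
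\[
\|\Lambda_vz-\Lambda_{\tilde v}w\|_\E\leqslant C_1\|v-\tilde v\|_0+C_1\rho\|z-w\|_\E,\qquad \Lambda_00=0,
\]
with $C_1$ independent of $\rho$. Take $\rho\leqslant1/(2C_1)$ and $D=\{v\in R_0:\|v\|_0<\rho/(2C_1)\}$. For $v\in D$, the map $\Lambda_v$ is a contraction of the ball into itself. Its fixed point $z_v$ is Lipschitz in $v$, vanishes for $v=0$, solves \eqref{z} and has $Qz_v(0)=v$. Put $q(v)=Pz_v(0)$.
\end{proof}

The set $S$ is the zero set of
\[
\psi(x)=Px-q(Qx),\qquad x\in K\oplus D .
\]
It is a submanifold of codimension $n$, being flattened by the homeomorphism $x\mapsto\psi(x)+Qx$. The last lemma takes the place of all estimates for solutions starting off $S$.

\begin{lemma}\label{slice}
For every neighborhood $V$ of $0$ there is an open neighborhood $V'$ of $0$ such that, for each $x\in V'$, some $u$ satisfies $g_{a(u)}(x)\in S\cap V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is open and contained in $O\cap(K\oplus D)$. By Lemmas~\ref{orbit} and~\ref{leaf},
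\[
\psi(g_{a(u)}(0))=u-q(h(u))=u+o(\|u\|).
\]
So for some $r>0$ we have $g_{a(u)}(0)\in V$ and $\|u-\psi(g_{a(u)}(0))\|\leqslant r/2$ whenever $\|u\|\leqslant r$. This closed ball of $K$ is compact and the action is continuous. Hence, for all $x$ in some open neighborhood $V'$ of $0$,
\[
g_{a(u)}(x)\in V\quad\text{and}\quad\|u-\psi(g_{a(u)}(x))\|\leqslant r\qquad\text{whenever }\|u\|\leqslant r .
\]
By Brouwer's theorem, $u\mapsto u-\psi(g_{a(u)}(x))$ has a fixed point. At that point $\psi(g_{a(u)}(x))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) All points of $\cM_c$ are stationary, so by Lemma~\ref{orbit} the set $\cM_c$ coincides near $0$ with the graph of $h$. The homeomorphisms in $\cG$ preserve $\cM_c$ and carry this description to each of its points.

(2) Apply Lemma~\ref{slice} to $O$ to get $V_1$, and then to $V_1$ to get $V_2$. The set $\cO=\bigcup_{g\in\cG}g(V_2)$ is an open, $\cG$-invariant neighborhood of $\cM_c$. Every $\eta_0\in\cO$ has the form
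\begin{equation}\label{dec}
\eta_0=g(\xi),\qquad g\in\cG,\quad\xi\in S\cap V_1 .
\end{equation}
Let $x(t)$ be the solution of Lemma~\ref{leaf} that starts at $\xi$. By \eqref{sym}, $\eta(t)=g(x(\theta t))$ is a global solution of \eqref{ivp}, and it tends to $g(0)$. Under \eqref{sym} for $g^{-1}$, every solution starting at $\eta_0$ becomes one starting at $\xi$, which equals $x$ by (U). So $\eta$ is unique.

We may therefore define $\pi:\cO\to\cM_c$ by $\pi(\eta_0)=\lim_{t\to\infty}\eta(t)$. Then
\begin{equation}\label{pi}
\pi\circ g=g\circ\pi\quad(g\in\cG),\qquad\pi=0\text{ on }S\cap\cO,\qquad\cM_s=\pi^{-1}(0).
\end{equation}

(3) Let $x\in\cM_s\cap V_1$, and choose $u$ with $g_{a(u)}(x)\in S$. By \eqref{pi},
\[
0=\pi(g_{a(u)}(x))=g_{a(u)}(0)=u+h(u).
\]
Applying $P$ gives $u=0$, so $x\in S$. Thus $\cM_s$ and $S$ coincide in the open set $V_1\cap\cO$. Now write an arbitrary $\eta_0\in\cM_s$ as in \eqref{dec}. Then $g(0)=\pi(\eta_0)=0$, so $g(\cM_s)=\cM_s$. Hence $\cM_s$ coincides near $\eta_0$ with the submanifold $g(S)$.

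(4) By \eqref{pi}, the point $\xi_0=g_a^{-1}(\eta_0)$ lies in $\cM_s$ if and only if $g_a(\eta^*)=\pi(\eta_0)$. Since $\pi$ maps $\cO$ onto $\cM_c$, this equation for $a$ is always solvable. It is always uniquely solvable exactly when $a\mapsto g_a(\eta^*)$ is injective.
\end{proof}

\begin{remark}
(a) Property (U) was not used for (1), nor for the existence of a global solution tending to a point of $\cM_c$. The convergence of this solution is exponential in the chart $\varphi\circ g^{-1}$, with $g$ as in \eqref{dec}. If the orbit map is injective, the proof of (3) gives $\cM_s=S\cap\cO$.

(b) For small $\rho$ the graph $S$ is of class $C^1$. Write $\Lambda_vz=e^{tB}v+Lf_z$ and $f_{z_{\tilde v}}-f_{z_v}=T_{v,\tilde v}(z_{\tilde v}-z_v)$, where $T_{v,\tilde v}$ is the integral of $\Phi'$ in the proof of Lemma~\ref{leaf}. Then
\[
z_{\tilde v}-z_v=(I-LT_{v,\tilde v})^{-1}e^{tB}(\tilde v-v).
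\]
The map $(v,\tilde v)\mapsto T_{v,\tilde v}$ is $O(\rho)$ in the norm \eqref{norm} and Lipschitz in the supremum norm. It is therefore continuous in the norm \eqref{norm} with exponent $\alpha/2$. Reading the last identity in that norm shows that $q$ is $C^1$. The proof in \cite{Cui2} also mentions that $q'$ is Lipschitz. This is not part of the theorem, and we do not claim it.
\end{remark}

\section{Two examples}

In both examples all the hypotheses of \cite[Theorem 3.4]{Cui2} are satisfied.

\begin{example}[The group element need not be unique]\label{ex1}
Let $\M=\M_0=\mathbf S^1\times\mathbf S^1\times\R$, with the equation $(z_1,z_2,y)'=(0,0,-y)$. Let two copies of $\mathbf S^1$ act by $(az_1,az_2,y)$ and $(bz_1,b^{-1}z_2,y)$. These actions are free, they commute, and their combined rank is $2$. But $g_{(a,b)}=g_{(-a,-b)}$.
\end{example}

\begin{example}[Solutions need not be unique]\label{ex2}
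We combine an operator without maximal regularity, in the spirit of \cite{KL}, with a transfer from high to low frequencies of the kind familiar from non-uniqueness results in fluid mechanics.

For $j\geqslant0$ put $\Delta_j=\{k:2^j\leqslant k<2^{j+1}\}$. Let $Y$ be the space of complex sequences $(x_k)_{k\geqslant1}$ with $\|x\|_Y^2=\sum_j\max_{k\in\Delta_j}|x_k|^2<\infty$. On $Z=Y\times c_0$ define
\[
A(x,y)=(w_k,-ky_k)_k,\qquad w_k=k(y_k-x_k),
\]
with maximal domain $Z_0$ and the graph norm. Then
\[
e^{tA}(x,y)=\big(e^{-kt}(x_k+kty_k),\,e^{-kt}y_k\big)_k .
\]
The sum $\sum_j\max_{k\in\Delta_j}|kte^{-kt/2}|^2$ is bounded for $|\arg t|\leqslant\pi/4$, so $\|e^{tA}\|\leqslant Ce^{-\operatorname{Re}t/2}$ in this sector. Finite sequences are dense in $Z$. Hence $A$ is densely defined and sectorial, with spectrum in $\operatorname{Re}\lambda\leqslant-1/2$.

For $k\in\Delta_m$ put
\[
\Phi_k=\gamma_m\sum_{j>m}w_{2^j+k}\,\overline{w_{2^j}},\qquad
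\gamma_m=\frac2{m+1}\Big(\sum_{j>m}\frac1{(j+1)^2}\Big)^{-1}\leqslant4 .
\]
Both $2^j$ and $2^j+k$ lie in $\Delta_j$, so $(\Phi_k)_k$ is a bounded real-quadratic map from $Z_0$ to $c_0$. Consider the system
\begin{equation}\label{cex}
s'=0,\qquad x_k'=w_k,\qquad y_k'=-ky_k+\Phi_k
\end{equation}
in the real spaces $\M=\R\times Z$ and $\M_0=\R\times Z_0$, with $\R$ acting by translation in $s$. It is smooth, invariant, and parabolic near $\eta^*=0$, and $\cM_c=\R\times\{0\}$. For $k\in\Delta_m$ set
\[
w_k=\frac{e^{\mathrm ikt}}{m+1},\qquad x_k=-\frac{\mathrm i\,w_k}k,\qquad y_k=\frac{(1-\mathrm i)w_k}k,\qquad s=0 .
\]
Then $\Phi_k=2w_k$, and \eqref{cex} holds. The tails are small uniformly in $t$, so this solution is continuous in $Z_0$ and $C^1$ in $Z$.

Each $\Phi_k$ involves only higher blocks. We may therefore keep the components with $k\geqslant2^J$ and solve for the finitely many others, block by block, with zero initial values. These are linear equations with continuous forcing, so we obtain a global solution. Its initial value tends to $0$ in $Z_0$ as $J\to\infty$. It does not tend to $\cM_c$, because $|w_{2^J}|$ is a positive constant. By Remark (a), for large $J$ another solution with the same initial value does tend to $\cM_c$.
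\end{example}

\begin{thebibliography}{99}

\bibitem{AAG} H. Abels, N. Arab and H. Garcke, On convergence of solutions to equilibria for fully nonlinear parabolic systems with nonlinear boundary conditions, arXiv:1403.4526.

\bibitem{Ang} S. B. Angenent, Nonlinear analytic semiflows, \textit{Proc. Roy. Soc. Edinburgh Sect. A}, \textbf{115}(1990), pp. 91--107.

\bibitem{BPS} R. G. Bettiol, P. Piccione and G. Siciliano, Equivariant bifurcation in geometric variational problems, arXiv:1308.3268.

\bibitem{CL} E. A. Coddington and N. Levinson, \textit{Theory of Ordinary Differential Equations}, New York: McGraw-Hill, 1955.

\bibitem{Cui1} S. Cui, Lie group action and stability analysis of stationary solutions for a free boundary problem modelling tumor growth, \textit{J. Differential Equations}, \textbf{246}(2009), pp. 1845--1882.

\bibitem{Cui2} S. Cui, Linearized stability theorem for invariant and quasi-invariant parabolic differential equations in Banach manifolds with applications to free boundary problems, arXiv:1606.09393.

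\bibitem{Cui3} S. Cui, Quasi-differentiable Banach manifold and phase-diagram of invariant parabolic differential equation in such manifold, arXiv:1901.05443.

\bibitem{KL} N. J. Kalton and G. Lancien, A solution to the problem of $L^p$-maximal regularity, \textit{Math. Z.}, \textbf{235}(2000), pp. 559--568.

\bibitem{Lun} A. Lunardi, \textit{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Basel: Birkh\"auser, 1995.

\bibitem{MW} B.-V. Matioc and C. Walker, Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces, arXiv:2603.03833.

\bibitem{PSW} J. Pr\"uss, G. Simonett and M. Wilke, Invariant foliations near normally hyperbolic equilibria for quasilinear parabolic problems, arXiv:1206.1162.

\bibitem{PSZ1} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, \textit{J. Differential Equations}, \textbf{246}(2009), pp. 3902--3931.

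\bibitem{PSZ2} J. Pr\"uss, G. Simonett and R. Zacher, On normal stability for nonlinear parabolic equations, arXiv:0811.1784.

\end{thebibliography}
\end{document}
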